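\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sca}[2]{( #1 \,|\, #2 )}
\newcommand{\proj}[1]{| #1 )( #1 |}
\newcommand{\malf}{\boldsymbol{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nuc}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Ground states for the Dirac--Kohn--Sham equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
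We prove that the Dirac--Kohn--Sham equations with a local, concave
exchange-correlation energy have a ground state, for neutral or
positively charged systems and for the physical value of the fine
structure constant. The result covers all atoms with a point nucleus
up to uranium, and molecules of total nuclear charge up to $400$ made
of elements up to krypton. No symmetry is imposed.

We maximize along the negative spectral subspace of the mean-field
operator, and then minimize a reduced functional of the
exchange-correlation potential. The solution so obtained satisfies the
Aufbau principle and has least energy among all solutions.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac--Kohn--Sham equations are the basic model of relativistic
density functional theory. In units where $\hbar$, the speed of light
and the electron mass equal $1$, they read
\begin{equation}
\label{eq:main}
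\begin{cases}
\bigl(D - V + \alpha\, \rho * \frac{1}{\abs{x}} - \alpha F'(\rho)\bigr)\psi_i
 = \lambda_i \psi_i, & 0 < \lambda_i \le 1,\\[2pt]
\rho = \sum_i n_i \abs{\psi_i}^2, \qquad \sca{\psi_i}{\psi_j} = \delta_{ij},
 & 0 < n_i \le 1 .
\end{cases}
\end{equation}
The unknowns are the orbitals $\psi_i \colon \R^3 \to \mathbb{C}^4$,
their energies $\lambda_i$ and their occupation numbers $n_i$. Here
$\alpha$ is the fine structure constant,
\[
D = -i\malf\cdot\nabla + \beta, \qquad
\beta = \begin{pmatrix} I & 0\\ 0 & -I\end{pmatrix}, \qquad
\malf_k = \begin{pmatrix} 0 & \sigma_k\\ \sigma_k & 0\end{pmatrix}
\]
is the free Dirac operator ($\sigma_k$ being the Pauli matrices), and
$V = \alpha\, \nuc * \abs{x}^{-1}$. The nuclear charge $\nuc$ is a
positive measure with compact support and total mass $Z$. The function
$F$ describes exchange and correlation in the local density
approximation. These equations have been used to compute heavy atoms
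since the 1960s \cite{LWC}; see \cite{RC,MV,ED} for the physical
background.

We identify a solution with the operator $\gamma = \sum_i n_i
\proj{\psi_i}$, and we always require $\sum_i n_i
\norm{\psi_i}_{H^1}^2 < \infty$. Its number of electrons is
$\Tr\gamma$. Its energy, without the rest mass, is
\[
\E(\gamma) = \Tr\bigl((D - V - 1)\gamma\bigr)
+ \frac{\alpha}{2}\iint \frac{\rho(x)\rho(y)}{\abs{x-y}}
- \alpha\int F(\rho).
\]

If $D-1$ is replaced by $-\frac12\Delta$ the energy is bounded below.
For that model Anantharaman and Canc\`es \cite{AC} proved the existence
of minimizers when the number of electrons is at most $Z$. The case of
the positive kinetic energy $\sqrt{1-\Delta}-1$ is treated in
\cite{AM}.

With the Dirac operator the energy is strongly indefinite, and the
known results for many electrons mainly concern the Dirac--Fock model.
Solutions were found by Esteban and S\'er\'e \cite{ES99} and, for all
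$Z \le 124$, by Paturel \cite{Pa}. Ground states are harder to obtain.
They were constructed near the nonrelativistic limit in \cite{ES01},
and by S\'er\'e \cite{Se} under explicit conditions which allow neutral
atoms with $Z\le 22$. In all these papers the \emph{total} nuclear
charge satisfies $\alpha Z < 1$.

The Kohn--Sham problem has two further difficulties. The nonlinearity
$F'(\rho)\sim\rho^{1/3}$ is not Lipschitz. It is also attractive, so
that a fraction of an electron can bind to itself far from the nuclei,
which does not happen in Dirac--Fock theory. A similar loss of
compactness occurs in the nuclear model studied by Rota Nodari
\cite{RN}, where existence is proved for small couplings under the
assumption that the strict binding inequalities hold.

For a single spinor, Coti Zelati and Nolasco \cite{CZN} (see also
\cite{No}) found normalized solutions for local attractive
nonlinearities growing up to $\abs{\psi}^{8/3}$, which is the growth of
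the exchange energy. They first maximize over the negative energy
directions, along which the functional is concave. They then minimize
the resulting functional by concentration compactness. Our purpose is
to carry this scheme over to \eqref{eq:main}.

We assume throughout that $0<\alpha\le 1/137$ and that $F \in
C^1([0,\infty))$ satisfies
\begin{align}
&F \text{ is convex and } F(0) = 0, \tag{H1}\label{H1}\\
&0 \le F'(t) \le 2\,t^{1/3} \quad\text{for all } t \ge 0. \tag{H2}\label{H2}
\end{align}
On the nuclei we make one of the following two assumptions:
\begin{align}
&\nuc = Z\delta_0 \quad\text{and}\quad Z \le 92, \tag{A}\label{A}\\
&\nuc(B) \le 36 \text{ for every open ball $B$ of radius } 68,
\quad\text{and}\quad Z \le 400. \tag{B}\label{B}
\end{align}

\begin{rem}
Assumptions \eqref{H1}--\eqref{H2} hold for the Dirac exchange $F'(t) =
(3t/\pi)^{1/3}$, for Slater's version, which is $\frac32$ times larger,
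for the Dirac exchange plus Wigner's correlation, and for $F=0$.

In our units the Bohr radius is $1/\alpha \ge 137$. Thus \eqref{B}
holds for any arrangement of point nuclei of charges at most $36$,
at least one Bohr radius apart, with $Z\le 400$. An example is
$\mathrm{C}_{60}$, for which $\alpha Z$ is about $2.6$. Extended nuclei
are also allowed in \eqref{B}.
\end{rem}

We prove the following.

\begin{thm}
\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and either \eqref{A} or \eqref{B}, and
let $0 < N \le Z$. Then \eqref{eq:main} has a solution $\gamma$ with
$\Tr\gamma = N$ such that
\begin{enumerate}
\item $\E(\gamma) \le \E(\gamma')$ for every solution $\gamma'$ of
\eqref{eq:main} with $\Tr\gamma' \le N$;
\item if $H$ is the operator in \eqref{eq:main}, there is $\mu\in(0,1]$
such that
\[
\one_{(0,\mu)}(H) \le \gamma \le \one_{(0,\mu]}(H).
\]
\end{enumerate}
If $N<Z$, then $\mu<1$ and $\gamma$ has finite rank.
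\end{thm}

Property (2) is the Aufbau principle: the lowest positive levels are
filled, and fractional occupations can occur only at the Fermi level
$\mu$, as in the extended Kohn--Sham model of \cite{AC}. The
competitors in (1) need not satisfy it. By a ground state we mean a
solution with properties (1) and (2); the definition used in \cite{Se}
also compares with non-stationary states, and we do not address it.

We know of no earlier existence theorem for \eqref{eq:main}. Nor do we
know of one for any self-consistent Dirac model of a neutral molecule
with $\alpha Z>1$ in which the vacuum is neglected. The numbers in
\eqref{A} and \eqref{B} come from explicit estimates and are certainly
not optimal.

The proof goes as follows. We replace $\alpha F'(\rho)$ by an
independent potential $v$, as in Toland's duality \cite{To}. For fixed
$v$ we maximize the linearized energy of each orbital over the negative
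spectral subspace, and minimize over the orbitals. Unlike in
\cite{CZN}, the subspace is that of the mean-field operator and not
that of $D$. The main point (Proposition \ref{prop:comparison}) is that
for a nearly stationary state the gain in this maximization is
dominated by the convexity of the Coulomb energy. This requires a bound
on $\alpha\norm{\rho}_{L^{3/2}}$ rather than on $\alpha N$, and the
Pauli principle provides it. We obtain a reduced functional of $v$
which is bounded below, and we minimize it by concentration
compactness.

\section{Notation and preliminary results}

We write $\norm{\cdot}_p$ for the $L^p$ norm, $\norm{\cdot} =
\norm{\cdot}_2$, and $\sca{\cdot}{\cdot}$ for the scalar product of
$L^2$. Let $\Lambda_\pm$ be the positive and negative spectral
projectors of $D$, $\psi_\pm = \Lambda_\pm\psi$ and $X_\pm =
\Lambda_\pm H^1(\R^3,\mathbb{C}^4)$. Recall that $\abs{D} =
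\sqrt{1-\Delta}$.

A \emph{state} is an operator $0\le\gamma\le1$ on
$L^2(\R^3,\mathbb{C}^4)$ with $\Tr\gamma\le Z$ and $T(\gamma) =
\Tr(-\Delta\gamma)<\infty$. Its density is $\rho_\gamma$. We set
\[
\cD(\sigma) = \iint\frac{\sigma(x)\sigma(y)}{\abs{x-y}},\qquad
U_\sigma = \alpha\,\sigma*\frac1{\abs{x}},\qquad
v_\sigma = \alpha F'(\sigma),
\]
and $H_{U,v} = D-V+U-v$.

We use the Sobolev inequalities \cite[Theorems 8.3 and 8.4]{LL}
\begin{equation}
\label{eq:sobolev}
S\norm{\psi}_6^2\le\norm{\nabla\psi}^2, \quad S = 3(\pi/2)^{4/3},\qquad
\norm{\psi}_3^2\le 0.371\,\sca{\psi}{\sqrt{-\Delta}\,\psi},
\end{equation}
where $0.371>(2\pi^2)^{-1/3}$, and the inequality of \cite{EPS,Ti},
\begin{equation}
\label{eq:tix}
\sca{\psi}{\abs{x-y}^{-1}\psi}\le 1.104\,\sca{\psi}{\abs{D}\psi}
\qquad\text{for }\psi\in X_+\cup X_-,\ y\in\R^3,
\end{equation}
where $1.104>\frac12(\frac\pi2+\frac2\pi)$. For every state we have
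\begin{equation}
\label{eq:LT}
\norm{\nabla\sqrt{\rho_\gamma}}^2\le T(\gamma),\qquad
2.8\int\rho_\gamma^{5/3}\le T(\gamma),\qquad
\norm{\rho_\gamma}_{3/2}\le Z^{1/6}\sqrt{T(\gamma)/2.8}.
\end{equation}
The first is the Hoffmann-Ostenhof inequality \cite{HO}. The second is
the Lieb--Thirring inequality for four components, with the constant
$1.456^{-2/3}\cdot\frac35(6\pi^2/4)^{2/3}>2.8$ given by \cite{FHJN}.
The third follows from the second by H\"older's inequality.

The quantity we have to keep small is
\[
\theta(\sigma) = \frac{4\pi\alpha}{S}\norm{\sigma}_{3/2},
\qquad\text{where}\quad \frac{4\pi\alpha}{S}\le 0.01675 .
\]
Since $\norm{\nabla U_\tau}^2 = 4\pi\alpha^2\cD(\tau)$, for real
$\tau\in L^{6/5}$ and $0\le\sigma\in L^{3/2}$ we have
\begin{equation}
\label{eq:theta}
\norm{U_\tau}_6^2\le 0.01675\,\alpha\cD(\tau),\qquad
\int\sigma U_\tau^2\le\theta(\sigma)\,\alpha\cD(\tau).
\end{equation}

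We fix three constants, according to the assumption in force:
\[
(\lambda_*,g_*,u_*) = (0.63,\,0.87,\,\tfrac12)\ \text{ under \eqref{A}},\qquad
(\lambda_*,g_*,u_*) = (0.77,\,0.68,\,1)\ \text{ under \eqref{B}}.
\]
The potentials will vary in the closed convex sets
\[
\cU = \{U\ge0 \mid \norm{U}_6\le u_*\},\qquad
\cV = \{v\ge0 \mid \norm{v}_3\le 2\alpha Z^{1/3}\}.
\]
By \eqref{H2}, $v_{\rho_\gamma}\in\cV$ for every state $\gamma$. For
$v\in\cV$, \eqref{eq:sobolev} gives
\begin{equation}
\label{eq:v}
\begin{aligned}
&\norm{v}_3\le0.066, && \norm{v\psi}\le0.0282\norm{\nabla\psi}
&&\text{under \eqref{A}},\\
&\norm{v}_3\le0.1076, && \norm{v\psi}\le0.046\norm{\nabla\psi}
&&\text{under \eqref{B}}.
\end{aligned}
\end{equation}

The next two lemmas contain what we need on the nuclear potential. The
first inequality below is known, see \cite{BRS}.

\begin{lem}
\label{lem:atom}
Assume \eqref{A}, and let $A = -i\malf\cdot\nabla - V$ and $\nu =
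\alpha Z\le0.6716$. For all $\psi\in H^1$ and all states $\gamma$,
\[
\norm{\nabla\psi}\le5\norm{A\psi},\qquad
\sca{\psi}{\beta V\psi}\le\nu\norm{\psi}\norm{A\psi},\qquad
\Tr(\beta V\gamma)\le\sqrt{4.6\Tr(A\gamma A)} .
\]
\end{lem}

\begin{proof}
For the first inequality we may take $\psi\in
C_c^\infty(\R^3\setminus\{0\})$. In the partial wave of index
$k\in\mathbb{Z}\setminus\{0\}$ (see \cite[Section 4.6]{Th}) the
operator $-i\malf\cdot\nabla$ maps $(f,g)\in L^2(0,\infty)^2$ to
$(-g'+kg/r,\ f'+kf/r)$. After a Mellin transform, $f'+kf/r$ and
$-g'+kg/r$ are obtained from $f/r$ and $g/r$ by multiplication by $k+z$
and $k-z$, with $\Re z = \frac12$. One of these factors has modulus at
least $\frac12$, and the other at least $\frac32$. Up to the order of
the components, $A\psi$ is therefore obtained from
$-i\malf\cdot\nabla\psi$ by multiplication by a matrix
$\left(\begin{smallmatrix}1&-p\\-q&1\end{smallmatrix}\right)$ with
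$\abs{p}\le2\nu$ and $\abs{q}\le2\nu/3$. The inverse of this matrix has
norm at most
\[
\frac{1}{1-\frac43\nu^2}
\left\|\begin{pmatrix}1&2\nu\\ 2\nu/3&1\end{pmatrix}\right\|
= \frac{\sqrt{1+\frac49\nu^2}+\frac43\nu}{1-\frac43\nu^2}\le5 .
\]

Next, for $m>0$ we have
\begin{equation}
\label{eq:square}
\norm{(A+m\beta)\psi}^2-m^2\norm{\psi}^2
= \norm{A\psi}^2-2m\sca{\psi}{\beta V\psi}.
\end{equation}
By Sommerfeld's formula \cite[Section 7.4]{Th}, the spectrum of
$A+m\beta$ in $(-m,m)$ consists, for each $n\ge1$, of $2n^2$
eigenvalues $m\lambda$ (with multiplicity), where for some $1\le k\le
n$
\[
1-\lambda^2 = \frac{\nu^2}{n^2-2(n-k)(k-\sqrt{k^2-\nu^2})}
\le\frac{\nu^2}{n^2-0.52(n-1)} .
\]
The largest of these numbers is $\nu^2$, and the sum of the $92$
largest is at most
\[
\nu^2\Bigl(2+\frac{8}{3.48}+\frac{18}{7.96}+\frac{32}{14.44}
+\frac{32}{22.92}\Bigr)\le4.6 .
\]
Hence \eqref{eq:square} is at least $-m^2\nu^2\norm{\psi}^2$, and
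$\Tr(A\gamma A)-2m\Tr(\beta V\gamma)\ge-4.6\,m^2$. We conclude by
optimizing in $m$.
\end{proof}

\begin{lem}
\label{lem:molecule}
Assume \eqref{B}. Then $V = V_1+V_2$ with $V_1\ge0$, $0\le
V_2\le0.043$,
\[
\norm{V_1}_{5/2}\le4.38,\qquad
\norm{V_1\psi}\le0.526\norm{\nabla\psi}+0.006\norm{\psi}.
\]
\end{lem}

\begin{proof}
Let $\ell = 68$, $h(x) = (\abs{x}^{-1}-\ell^{-1})_+$ and $V_1 =
\alpha\,\nuc*h$. Then $0\le V-V_1\le\alpha Z/\ell\le0.043$. By
H\"older's inequality, $V_1^q\le\alpha^q\,36^{q-1}\,\nuc*h^q$ for
$q\ge1$. Since $\int h^{5/2} = \frac54\pi^2\sqrt{\ell}$, this gives the
bound on $\norm{V_1}_{5/2}$.

Expanding $\int_{\abs{x}<\ell}\abs{\nabla\psi+\frac{h}{2}
\frac{x}{\abs{x}}\psi}^2\ge0$ we find
\[
\int h^2\abs{\psi}^2\le\int_{\abs{x}<\ell}
\bigl(4\abs{\nabla\psi}^2+2\ell^{-2}\abs{\psi}^2\bigr).
\]
We translate this inequality, integrate it against $\nuc$ and use
\eqref{B} again. The result is $\norm{V_1\psi}^2\le(36\alpha)^2
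(4\norm{\nabla\psi}^2+2\ell^{-2}\norm{\psi}^2)$.
\end{proof}

We now locate the spectral gap. The monotonicity argument in the proof
is similar to the one used for signed charges in \cite{ELS}.

\begin{lem}
\label{lem:gap}
Let $0\le U\in L^6$ and $v\in\cV$. Then $H = H_{U,v}$ is self-adjoint
on $H^1$, its essential spectrum is $\R\setminus(-1,1)$, and
\begin{equation}
\label{eq:graph}
\norm{\psi}_{H^1}\le C(\norm{H\psi}+\norm{\psi}),
\end{equation}
where $C$ depends only on a bound for $\norm{U}_6$. If $g>0$ and
\begin{equation}
\label{eq:g}
\sca{\psi}{(\abs{D}-U)\psi}\ge g\norm{\psi}^2\qquad\text{for all }\psi\in X_-,
\end{equation}
then $D+U$ has no spectrum in $(-g,1)$ and $H$ has none in
$(-g,\lambda_*)$. If $U\in\cU$, then \eqref{eq:g} holds with $g = g_*$.
\end{lem}

\begin{proof}
Let $H(s,t) = D+sU-t(V+v)$ for $s,t\in[0,1]$. We have
$\norm{U\psi}\le C\norm{U}_6\norm{\psi}^{1/2}\norm{\nabla\psi}^{1/2}$.
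Together with \eqref{eq:v} and Lemma \ref{lem:atom} (for the charge
$tZ$) or Lemma \ref{lem:molecule}, this gives \eqref{eq:graph} for all
$H(s,t)$, uniformly. By the method of continuity $H(s,t)\pm i$ maps
$H^1$ onto $L^2$, so $H(s,t)$ is self-adjoint. The potential is a
compact operator from $H^1$ to $H^{-1}$. Hence the resolvent differs
from that of $D$ by a compact operator, and the essential spectra
agree.

We claim that
\begin{equation}
\label{eq:two}
\sca{\psi}{(V+v)\psi}\le0.77\sca{\psi}{\abs{D}\psi}\ \text{ on }X_+,
\qquad \norm{(D-V-v)\psi}\ge\lambda_*\norm{\psi}\ \text{ on }H^1.
\end{equation}
Under \eqref{A} the first inequality follows from \eqref{eq:sobolev}
and \eqref{eq:tix}, because $1.104\nu+0.371\cdot0.066<0.77$. For the
second let $\norm{\psi} = 1$, $a = \norm{A\psi}$ and $\epsilon =
0.141$. By \eqref{eq:square}, Lemma \ref{lem:atom} and \eqref{eq:v},
\[
\norm{(D-V-v)\psi}\ge\sqrt{(a-\nu)^2+1-\nu^2}-\epsilon a
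\ge\sqrt{1-\epsilon^2}\sqrt{1-\nu^2}-\epsilon\nu>0.63 .
\]
Under \eqref{B} we have $\norm{(V+v)\psi}\le0.572\norm{\nabla\psi}
+0.049\norm{\psi}\le0.58\norm{D\psi}$. The first inequality follows
from the operator monotonicity of the square root, and the second from
$\sqrt{1-0.572^2}-0.049>0.77$.

Assume \eqref{eq:g}. Since $U$ and $V+v$ are nonnegative,
\begin{equation}
\label{eq:split}
\Re\sca{\psi_+-\psi_-}{H(s,t)\psi}\ge
0.23\sca{\psi_+}{\abs{D}\psi_+}+\sca{\psi_-}{(\abs{D}-U)\psi_-},
\end{equation}
so every $H(s,t)$ is invertible. Testing $(D+U-\lambda)\psi$ in the
same way shows that $D+U$ has no spectrum in $(-g,1)$. The bounded
operator $R = H(s,t)^{-1}$ is differentiable in norm, with $\partial_sR
= -RUR\le0$ and $\partial_tR = R(V+v)R\ge0$. Therefore
\[
-g^{-1}\le H(1,0)^{-1}\le H^{-1}\le H(0,1)^{-1}\le\lambda_*^{-1},
\]
which is the assertion on the spectrum of $H$.

Finally let $U\in\cU$, $\norm{\psi} = 1$ and $p =
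\sca{\psi}{\sqrt{-\Delta}\,\psi}$. We have
$\sca{\psi}{U\psi}\le u_*\norm{\psi}_3\le0.61u_*\sqrt p$. By Jensen's
inequality, for $0<c<1$,
\[
\sca{\psi}{(\abs{D}-U)\psi}\ge\sqrt{1+p^2}-0.61u_*\sqrt p
\ge\sqrt{1-c^2}-\frac{(0.61u_*)^2}{4c}.
\]
This exceeds $g_*$ if we take $c = 0.28$ under \eqref{A} and $c = 0.44$
under \eqref{B}.
\end{proof}

We say that an operator $\gamma$ with $\Tr\gamma\le Z$ \emph{fills $H$
up to $\mu$} if
\[
\one_{(0,\mu)}(H)\le\gamma\le\one_{(0,\mu]}(H).
\]
Then $\gamma = \sum_in_i\proj{\psi_i}$, where the $\psi_i$ are
orthonormal eigenfunctions of $H$. If $H = H_{U,v}$ with $U\in\cU$,
$v\in\cV$, and $\mu\le1$, then \eqref{eq:graph} and \eqref{eq:LT} show
that $\gamma$ is a state and that
\begin{equation}
\label{eq:bounded}
T(\gamma)+\norm{\sqrt{\rho_\gamma}}_{H^1}+\norm{\rho_\gamma}_3\le C,
\end{equation}
with $C$ independent of $U$, $v$ and $\gamma$.

\begin{lem}
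\label{lem:limit}
Let $U_n\in\cU$, $v_n\in\cV$, and let $\gamma_n$ fill $H_n =
H_{U_n,v_n}$ up to $\mu_n\in[\lambda_*,1]$. Along a subsequence,
$\mu_n\to\mu$, $U_n\rightharpoonup U$ in $L^6$, $v_n\rightharpoonup v$
in $L^3$, $\gamma_n$ converges weakly to a state $\gamma$, and
$\rho_{\gamma_n}\to\rho_\gamma$ in $L^1_{\mathrm{loc}}$ and almost
everywhere. The state $\gamma$ fills $H = H_{U,v}$ up to $\mu$, and its
orbital energies lie in $[\lambda_*,\mu]$.

The same holds, with $H = D+U-v$, if everything is first translated by
$-y_n$, where $\abs{y_n}\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:bounded} we may assume that $\abs{D}\gamma_n\abs{D}$
converges weakly-$*$ in the trace class to $\abs{D}\gamma\abs{D}$, and
that $\sqrt{\rho_{\gamma_n}}$ converges in $L^2_{\mathrm{loc}}$ and
almost everywhere. The limit is $\sqrt{\rho_\gamma}$, because
$\abs{D}^{-1}w\abs{D}^{-1}$ is compact for $w\in C_c(\R^3)$.

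For $f\in L^2$ the functions $u_n = (H_n\pm i)^{-1}f$ are bounded in
$H^1$. By local compactness every weak limit $u$ solves $(H\pm i)u =
f$. Since $\norm{u_n}^2 = \abs{\Im\sca{u_n}{f}}$, the convergence is
strong in $L^2$. Thus $H_n\to H$ in the strong resolvent sense, and
$h(H_n)\to h(H)$ strongly for $h\in C_c(\R)$.

Let $h_1,h_2\in C_c(\R,[0,1])$, with $\supp h_1\subset(0,\mu)$ and $h_2
= 1$ near $[\lambda_*,\mu]$. For large $n$ we have
$h_1(H_n)\le\gamma_n\le h_2(H_n)$, so $h_1(H)\le\gamma\le h_2(H)$. As
$h_1$ and $h_2$ are arbitrary, the lemma follows.
\end{proof}

We fix smooth functions $\chi,\eta\ge0$ with $\chi^2+\eta^2 = 1$,
$\chi = 1$ for $\abs{x}\le1$ and $\chi = 0$ for $\abs{x}\ge2$. We let
$\chi_L = \chi(\cdot/L)$ and $\eta_L = \eta(\cdot/L)$.

\begin{lem}
\label{lem:infinity}
Let $U\in\cU$ and $v\in\cV$.
\begin{enumerate}
\item If $\gamma$ fills $H_{U,v}$ up to $\mu\le\kappa<1$, then for
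$L\ge L_0(\nuc)$
\[
\int\eta_L^2\rho_\gamma\le C_\kappa\Bigl(L^{-2}+\int\eta_L^2v^2\rho_\gamma\Bigr).
\]
\item If $\psi$ is an eigenfunction of $H_{U,v}$ or of $D+U-v$ with
eigenvalue in $(-1,1)$, then $\int_{\abs{x}>L}\abs{\psi}^q = O(L^{-k})$
for all $k$ and all $2\le q<6$.
\item If $U = U_\sigma$ with $\sigma\ge0$ and $\int\sigma<Z$, then
$\one_{(0,1)}(H_{U,v})$ has infinite rank.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each orbital satisfies
\[
(D+U-\lambda_i)\eta_L\psi_i = -i(\malf\cdot\nabla\eta_L)\psi_i+\eta_L(V+v)\psi_i .
\]
By Lemma \ref{lem:gap}, $\lambda_i$ is at distance at least $1-\kappa$
from the spectrum of $D+U$. Moreover $\abs{\nabla\eta_L}+\eta_LV\le
C/L$. We take squared norms and sum with the weights $n_i$.

(2) Let $W$ be the potential and $\lambda$ the eigenvalue. The tails of
$U$, $v$, $V$ tend to zero in $L^6$, $L^3$, $L^\infty$ respectively, so
$\norm{W\eta_L\psi}\le o(1)\norm{\eta_L\psi}_{H^1}$. Hence
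\[
\norm{\eta_L\psi}_{H^1}\le C\norm{(D-\lambda)\eta_L\psi}
\le\frac CL\norm{\psi}_{L^2(\abs{x}>L)}+o(1)\norm{\eta_L\psi}_{H^1}.
\]
Thus $\norm{\psi}_{L^2(\abs{x}>2L)}\le CL^{-1}\norm{\psi}_{L^2(\abs{x}>L)}$
for large $L$. We iterate this, and then interpolate with $L^6$.

(3) We argue as in \cite{Li87,ES99}. Fix a $k$-dimensional space of
smooth radial functions $u$ supported in $1<\abs{x}<2$. For $\norm{u} =
1$ let $\psi = (L^{-3/2}u(\cdot/L),0,0,0)$, and write $H = H_{U,v}$. By
Newton's theorem, for large $L$,
\[
\sca{\psi}{(H-1)\psi}\le\int(U-V)\abs{\psi}^2\le-\frac{\alpha(Z-\int\sigma)}{2L}.
\]
By Hardy's inequality and \eqref{eq:v}, $\norm{(H-1)\psi}\le
C\norm{\nabla\psi}\le C_k/L$. So $\sca{H\psi}{(H-1)\psi}<0$ on a space
of dimension $k$ if $L$ is large. As $t(t-1)$ is negative only on
$(0,1)$, the rank is at least $k$.
\end{proof}

\section{Maximization}

In this section $v\in\cV$ and $N\in(0,Z]$ are fixed, and we study the
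energy
\[
\E_v(\gamma) = \Tr\bigl((D-V-v-1)\gamma\bigr)+\frac\alpha2\cD(\rho_\gamma).
\]
We begin with an a priori estimate for its stationary states. The
parameter $t$ will serve to remove a truncation.

\begin{lem}
\label{lem:apriori}
Let $\gamma = \sum_in_i\proj{\psi_i}$ be a state with orthonormal
orbitals and density $\rho$. Let $U = tU_\rho$ with $0<t\le1$, and
assume that $H_{U,v}\psi_i = \lambda_i\psi_i$ with $0<\lambda_i\le1$.
Then
\[
\theta(\rho)\le0.56,\qquad\norm{U}_6<u_*,\qquad\lambda_i\ge\lambda_* .
\]
\end{lem}

\begin{proof}
Write $\theta = \theta(\rho)$, $T = T(\gamma)$ and $M = \int\rho U$.
Since $\alpha\cD(t\rho) = tM\le M$, inequality \eqref{eq:theta} and
$M^2\le Z\int\rho U^2$ give
\begin{equation}
\label{eq:M}
\norm{U}_6^2\le0.01675\,M,\qquad\int\rho U^2\le\theta M,\qquad M\le Z\theta .
\end{equation}

\emph{Assume \eqref{A}.} By \eqref{eq:tix}, $U\le0.77\abs{D}$ on $X_-$.
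So \eqref{eq:g} holds with $g = 0.23$, and $\lambda_i\ge0.63$. Moreover
\eqref{eq:split} gives $0.23\sca{\psi_i}{\abs{D}\psi_i}\le1$. By
\eqref{eq:sobolev} we obtain the rough bound
\begin{equation}
\label{eq:rough}
\theta\le0.01675\cdot0.371\cdot92/0.23<2.5 .
\end{equation}

Let $x^2 = \Tr(A\gamma A)$. From Lemma \ref{lem:atom}, \eqref{eq:LT}
and \eqref{eq:v} we have $\sqrt T\le5x$, $\norm{\rho}_{3/2}\le6.35x$
and
\[
\theta\le0.1064\,x,\qquad 2\int\rho v\le0.84\,x,\qquad
\int\rho v^2\le0.02\,x^2,\qquad 2\Tr(\beta V\gamma)\le4.29\,x .
\]
The equation reads $(A+\beta)\psi_i = (\lambda_i-U+v)\psi_i$. By
\eqref{eq:square},
\[
x^2-2\Tr(\beta V\gamma) = \sum_in_i\bigl(\norm{(\lambda_i-U+v)\psi_i}^2-1\bigr)
\le\int\rho\,(2v+v^2+U^2-1.26\,U),
\]
and therefore
\begin{equation}
\label{eq:x}
0.98\,x^2-5.13\,x\le(\theta-1.26)M .
\end{equation}
Suppose that $\theta>1.26$. Since $x\ge9.39\,\theta$ and $M\le92\,\theta$,
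\eqref{eq:x} yields
\[
86.4\,\theta^2-48.2\,\theta\le92\,\theta^2-115.9\,\theta .
\]
Then $\theta>12$, which contradicts \eqref{eq:rough}. So the right side
of \eqref{eq:x} is not positive. It follows that $x\le5.24$ and
$\theta\le0.56$. Using \eqref{eq:x} again, $0.7M\le5.13^2/3.92$. Hence
$M\le9.6$ and $\norm{U}_6^2<\frac14$.

\emph{Assume \eqref{B}.} The equation reads $D\psi_i =
(\lambda_i-U+V+v)\psi_i$, so that
\[
T\le Y+\int\rho\,\bigl(2(V+v)+(V+v)^2\bigr),\qquad
Y = \sum_in_i\bigl(\norm{(\lambda_i-U)\psi_i}^2-1\bigr).
\]
With $w = V_1+v$ we have $2(V+v)+(V+v)^2\le0.0879+2.086\,w+w^2$. By
Lemma \ref{lem:molecule}, \eqref{eq:LT} and \eqref{eq:v},
$\theta\le0.0272\sqrt T$ and
\[
\int\rho w\le2.362\,T^{3/5}+0.175\sqrt T,\qquad
\int\rho w^2\le(0.572\sqrt T+0.12)^2 .
\]
We deduce that
\begin{equation}
\label{eq:T}
0.672\,T\le Y+\Phi(T),\qquad\Phi(T) = 4.93\,T^{3/5}+0.51\sqrt T+35.2 .
\end{equation}
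Note that $\Phi$ is concave and $\Phi(T)/T$ is decreasing.

First, $Y\le\int\rho U^2\le Z\theta^2\le0.296\,T$ by \eqref{eq:M}.
Since $\Phi(1024)<368<0.376\cdot1024$, we get $T<1024$ and $\theta<1$.

Next, $(\lambda-U)^2-1\le2U^2-2U$ for $0\le\lambda\le1$; by convexity it
is enough to check this at $\lambda = 0$ and $\lambda = 1$. Hence
$Y\le-2(1-\theta)M\le0$. Since $\Phi(324)<203<0.672\cdot324$, we get
$T<324$ and $\theta\le0.49$.

Finally, the tangent to $\Phi$ at $T = 49$ gives
$\Phi(T)\le58+0.672\,T$. So \eqref{eq:T} implies $1.02\,M\le58$, and
$\norm{U}_6^2<0.96$. Lemma \ref{lem:gap} now gives
$\lambda_i\ge\lambda_*$.
\end{proof}

Let $H = H_{U,v}$ with $U\in\cU$, and let $\lambda_*<\kappa\le1$. A
\emph{$\kappa$-filling} of $H$ is a state $\gamma$ with $\Tr\gamma\le
N$ which fills $H$ up to some $\mu\in[\lambda_*,\kappa]$, and has
$\Tr\gamma = N$ if $\mu<\kappa$. One can always take for $\mu$ the
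largest $s\le\kappa$ such that $\Tr\one_{(0,s)}(H)\le N$. Indeed, if
$\mu<s$ then $\Tr\gamma = N$ and $\gamma\le\one_{(0,s)}(H)$, which
forces $\gamma = \one_{(0,s)}(H)$. Since the spectrum in $(0,1)$ is
discrete, the $\kappa$-fillings form a nonempty convex set.

We call $\gamma$ an \emph{Aufbau state for $v$} if
$U_{\rho_\gamma}\in\cU$ and $\gamma$ is a $1$-filling of
$H_{U_{\rho_\gamma},v}$. We find one by a fixed point argument, in the
tradition of \cite{Wo}.

\begin{prop}
\label{prop:aufbau}
For every $v\in\cV$ there is an Aufbau state.
\end{prop}

\begin{proof}
Fix $\kappa<1$. Consider the densities of all $\kappa$-fillings of the
operators $H_{U,v}$, $U\in\cU$. They satisfy \eqref{eq:bounded}. They
are tight by Lemma \ref{lem:infinity}(1), because
$\int\eta_L^2v^2\rho\le\norm{v}_{L^3(\abs{x}>L)}^2\norm{\rho}_3$. Hence
their closed convex hull $\mathcal K$ in $L^1\cap L^{3/2}$ is compact.

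For $\sigma\in\mathcal K$ let
\[
\widetilde U_\sigma = \frac{U_\sigma}{\max\{1,\norm{U_\sigma}_6/u_*\}}\in\cU,
\]
which is continuous in $\sigma$ with values in $L^6$. We associate to
$\sigma$ the set of densities of the $\kappa$-fillings of
$H_{\widetilde U_\sigma,v}$. This is a nonempty convex subset of
$\mathcal K$. The graph of this map is closed by Lemma \ref{lem:limit},
since traces pass to the limit under $L^1$ convergence of the
densities. The Kakutani--Fan--Glicksberg theorem \cite{Gl} gives a
fixed point $\rho$. By Lemma \ref{lem:apriori}, $\norm{\widetilde
U_\rho}_6<u_*$, so $\widetilde U_\rho = U_\rho$.

We now let $\kappa = \kappa_n\to1$ and apply Lemma \ref{lem:limit} to
the states $\gamma_n$ just found. Their densities converge weakly in
$L^{6/5}$, so the limit $\gamma$ fills $H_{U_{\rho_\gamma},v}$ up to
$\mu = \lim\mu_n$. If $\mu<1$, then $\Tr\gamma_n = N$ for large $n$ and
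the densities are tight as before. So $\Tr\gamma = N$ in that case.
\end{proof}

We come to the maximization over the negative energy directions.

\begin{lem}
\label{lem:max}
Let $H = H_{U,v}$ with $U\in\cU$, let $P_\pm$ be its positive and
negative spectral projectors, and let $Q(\varphi) =
\sca{\varphi}{(H-1)\varphi}$. For $\varphi\in H^1$ the function
$\xi\mapsto Q(\varphi+\xi)$ is strictly concave on $P_-H^1$, and its
maximum is $\widehat Q(\varphi) = Q(P_+\varphi)$. For all
$\lambda\in[\lambda_*,1]$,
\begin{equation}
\label{eq:gain}
\widehat Q(\varphi)\le Q(\varphi)+0.84\,\norm{(H-\lambda)\varphi}^2 .
\end{equation}
Moreover, if $\gamma$ is a $1$-filling of $H$, then
\begin{equation}
\label{eq:minmax}
\Tr((H-1)\gamma) = \min\sum_i\widehat Q(\varphi_i),
\end{equation}
the minimum being over the families $(\varphi_i)$, not necessarily
orthogonal, such that $\sum_i\proj{\varphi_i}$ is a state of trace at
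most $N$.
\end{lem}

\begin{proof}
We have $Q(\varphi+\xi) = Q(P_+\varphi)+Q(P_-\varphi+\xi)$, and
$H\le-g_*$ on the range of $P_-$. This proves the first assertion. By
the spectral theorem, \eqref{eq:gain} follows from
\[
\sup_{s\ge g_*}\frac{1+s}{(\lambda+s)^2}\le
\frac{1+g_*}{(\lambda_*+g_*)^2}<0.84 .
\]

Let $\gamma_+ = \sum_i\proj{P_+\varphi_i}$. Then $0\le\gamma_+\le P_+$
and $\Tr\gamma_+\le N$. If $\gamma$ fills $H$ up to $\mu$, we have
$\Tr((H-\mu)\gamma_+)\ge\Tr((H-\mu)\gamma)$ and
$(\mu-1)\Tr\gamma_+\ge(\mu-1)N = (\mu-1)\Tr\gamma$. Adding these we get
one inequality in \eqref{eq:minmax}. Equality holds for $\varphi_i =
\sqrt{n_i}\,\psi_i$, where the $\psi_i$ are the orbitals of $\gamma$.
\end{proof}

The next proposition transfers this min-max property to the nonlinear
energy. It replaces the variational principle of the nonrelativistic
theory: a trial state gives an upper bound, up to the square of the
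error with which it solves the equations.

\begin{prop}
\label{prop:comparison}
Let $\gamma$ be an Aufbau state for $v$, with density $\rho$. Let
$\gamma' = \sum_i\proj{\varphi_i}$ be a state with density $\rho'$ such
that $\Tr\gamma'\le N$ and $\theta(\rho')\le0.58$. Then for any numbers
$\lambda_i\in[\lambda_*,1]$
\[
\E_v(\gamma)+0.007\,\alpha\cD(\rho-\rho')\le
\E_v(\gamma')+85\sum_i\norm{(H_{U_{\rho'},v}-\lambda_i)\varphi_i}^2 .
\]
In particular all Aufbau states for $v$ have the same energy and the
same density.
\end{prop}

\begin{proof}
Let $H = H_{U_\rho,v}$ and $d = \alpha\cD(\rho-\rho')$, and let $r$ be
the sum in the statement. Expanding the Coulomb energy,
\[
\E_v(\gamma')-\E_v(\gamma) = \sum_iQ(\varphi_i)-\Tr((H-1)\gamma)+\frac d2 .
\]
By Lemma \ref{lem:max} this is at least $\frac
d2-0.84\sum_i\norm{(H-\lambda_i)\varphi_i}^2$. Since $H =
H_{U_{\rho'},v}+U_{\rho-\rho'}$, we deduce from \eqref{eq:theta} that
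\[
\sum_i\norm{(H-\lambda_i)\varphi_i}^2\le
101\,r+1.01\int\rho'U_{\rho-\rho'}^2\le101\,r+1.01\cdot0.58\,d .
\]
The inequality follows, as $0.84\cdot1.01\cdot0.58<0.493$. By Lemma
\ref{lem:apriori} it applies, with $r = 0$, to any two Aufbau states.
\end{proof}

\section{The reduced minimization}

For $s,w\ge0$ let
\[
G(w) = \sup_{t\ge0}\,(tw-\alpha F(t))\in[0,\infty],\qquad
b(s,w) = \alpha F(s)+G(w)-sw .
\]
The function $b$ is nonnegative, lower semicontinuous, and convex in
$w$. By \eqref{H1} and $F'(0) = 0$ it vanishes exactly when $w = \alpha
F'(s)$. By \eqref{H2}, $G(w)\ge w^4/(32\alpha^3)$. For every state and
every $v\in\cV$,
\begin{equation}
\label{eq:dual}
\E_v(\gamma)+\int G(v) = \E(\gamma)+\int b(\rho_\gamma,v).
\end{equation}

Let $\gamma_v$ be an Aufbau state for $v$. We consider the problem
\[
e = \inf_{v\in\cV}J(v),\qquad J(v) = \E_v(\gamma_v)+\int G(v).
\]
By \eqref{eq:bounded}, $\E_v(\gamma_v)$ is bounded on $\cV$. Since
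$G\ge0$ and $G(0) = 0$, the number $e$ is finite.

Taking $v = v_{\rho'}$ in Proposition \ref{prop:comparison} and using
\eqref{eq:dual}, we find that
\begin{equation}
\label{eq:trial}
e\le\E(\gamma')+85\,r(\gamma'),\qquad
r(\gamma') = \sum_i\norm{(H_{U_{\rho'},v_{\rho'}}-\lambda_i)\varphi_i}^2,
\end{equation}
for all $\gamma'$, $\varphi_i$, $\lambda_i$ as in that proposition. By
Lemma \ref{lem:apriori} this applies to solutions, and so
\begin{equation}
\label{eq:least}
e\le\E(\gamma')\quad\text{for every solution $\gamma'$ of
\eqref{eq:main} with }\Tr\gamma'\le N .
\end{equation}

Minimizing sequences are approximate solutions, although $F'$ is only
continuous.

\begin{lem}
\label{lem:PS}
Let $J(v_n)\to e$, $\gamma_n = \gamma_{v_n}$ and $\rho_n =
\rho_{\gamma_n}$. Then
\[
\E(\gamma_n)\to e,\qquad\norm{v_n-v_{\rho_n}}_{7/2}\to0,\qquad
\int\rho_n(v_n-v_{\rho_n})^2\to0 .
\]
\end{lem}

\begin{proof}
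Let $B_n = \int b(\rho_n,v_n) = J(v_n)-\E(\gamma_n)$. For $0<t<1$ we
apply Proposition \ref{prop:comparison} to the potential $v =
(1-t)v_n+tv_{\rho_n}\in\cV$, with $\gamma' = \gamma_n$ and its own
orbitals and energies. By \eqref{eq:dual}, the convexity of $b$ and
\eqref{eq:bounded},
\[
e\le\E(\gamma_n)+(1-t)B_n+85\,t^2\int\rho_n(v_n-v_{\rho_n})^2
\le J(v_n)-tB_n+Ct^2 .
\]
Thus $\limsup B_n\le Ct$ for every $t$, and $B_n\to0$.

On each compact set $\{s,w\le K,\ \abs{w-\alpha F'(s)}\ge1/K\}$ the
function $b$ has a positive lower bound. The set where $\rho_n>K$ or
$v_n>K$ has measure at most $C/K$ for $K\ge1$. Hence
$v_n-v_{\rho_n}\to0$ in measure. This sequence is bounded in $L^3$, and
also in $L^4$ because $\int G(v_n)$ is bounded. So it tends to zero in
$L^{7/2}$. The last assertion follows since $\rho_n$ is bounded in
$L^{7/3}$.
\end{proof}

The following estimate will exclude dichotomy. As in \cite{AC}, it
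rests on the attraction between a positively charged system and a
distant lump of electrons. The new point is that the error term in
\eqref{eq:trial} is of lower order. We write $\E^\infty$ for the energy
with $V = 0$.

\begin{lem}
\label{lem:binding}
Let $\gamma^0,\gamma^1$ be states with densities $\rho^0,\rho^1$ and
traces $N_0,N_1$, where $N_0+N_1\le Z$ and $U_{\rho^0}$,
$U_{\rho^1}\in\cU$. Assume that they fill
\[
D-V+U_{\rho^0}-v_{\rho^0}\qquad\text{and}\qquad D+U_{\rho^1}-v_{\rho^1}
\]
respectively, up to $\mu<1$. Let $\gamma_R$ be the sum of
$\chi_R\gamma^0\chi_R$ and of the translate of $\chi_R\gamma^1\chi_R$
by a vector $z$ of length $6R$. We decompose it by means of the
truncated and translated orbitals $\sqrt{n_i}\,\chi_R\psi_i$, and keep
their energies $\lambda_i$. Then, as $R\to\infty$,
\[
\E(\gamma_R) = \E(\gamma^0)+\E^\infty(\gamma^1)
-\frac{\alpha(Z-N_0)N_1}{6R}+O(R^{-2}),\qquad r(\gamma_R) = O(R^{-2}).
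\]
\end{lem}

\begin{proof}
Both states have finite rank. By Lemma \ref{lem:infinity}(2) the
$L^q(\abs{x}>R)$ norms of $\rho^0$ and $\rho^1$ decay faster than any
power of $R$, for $1\le q<3$. For a real, bounded Lipschitz function
$\zeta$ we have
\begin{equation}
\label{eq:IMS}
\sca{\zeta\psi}{D\zeta\psi} = \Re\sca{\zeta^2\psi}{D\psi}.
\end{equation}
Using the equations to express $D\psi_i$, we see that truncation
changes $\E(\gamma^0)$ and $\E^\infty(\gamma^1)$ by $O(R^{-2})$.

The two parts of $\gamma_R$ have disjoint supports, so they interact
only through Coulomb terms. For $\abs{x},\abs{y}\le2R$,
\[
\Bigl|\frac1{\abs{z+y-x}}-\frac1{6R}\Bigr|\le\frac{\abs{x}+\abs{y}}{12R^2}.
\]
The measures $\nuc$, $\rho^0$ and $\rho^1$ have finite first moments.
So the interaction of the second part with the nuclei and with the
first part is $\alpha(N_0-Z)N_1/(6R)+O(R^{-2})$.

Let $\rho_R$ be the density of $\gamma_R$, and $\tau$ that of its
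second part. For an orbital $\psi$ of $\gamma^0$ with energy $\lambda$,
\[
(H_{U_{\rho_R},v_{\rho_R}}-\lambda)\chi_R\psi
= -i(\malf\cdot\nabla\chi_R)\psi
+\bigl(U_\tau-U_{\eta_R^2\rho^0}+v_{\rho^0}-v_{\chi_R^2\rho^0}\bigr)\chi_R\psi .
\]
On $\supp\chi_R$ we have $\abs{\nabla\chi_R}+U_\tau\le C/R$. The
potential $U_{\eta_R^2\rho^0}$ is $O(R^{-1})$ in $L^6$. The difference
$v_{\rho^0}-v_{\chi_R^2\rho^0}$ vanishes for $\abs{x}<R$ and is bounded
by $2\alpha(\rho^0)^{1/3}$, so it is $O(R^{-1})$ in $L^3$. The right
side is therefore $O(R^{-1})$ in $L^2$. The orbitals of $\gamma^1$ are
treated in the same way, with the additional term $V\le C/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_n$, $\gamma_n$, $\rho_n$ be as in Lemma \ref{lem:PS}, and let
$\mu_n$ be the level up to which $\gamma_n$ is filled. We pass to
subsequences freely. Lemma \ref{lem:limit} gives a limit $\gamma^0$,
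with density $\rho^0$ and trace $N_0\le N$, and $\mu = \lim\mu_n$. We
have $U_{\rho_n}\rightharpoonup U_{\rho^0}$. Since
$v_{\rho_n}\to v_{\rho^0}$ almost everywhere, Lemma \ref{lem:PS} gives
$v_n\rightharpoonup v_{\rho^0}$. So $\gamma^0$ solves \eqref{eq:main}
and has property (2). By Lemma \ref{lem:infinity}(3),
\begin{equation}
\label{eq:mu}
N_0<Z\quad\Longrightarrow\quad\mu<1 .
\end{equation}

We will use the following fact. Suppose that states with bounded $T$
converge weakly, and that their traces converge to the trace of the
limit. Then they converge in trace norm, and their densities converge
in $L^q$ for $1\le q<3$. Also $\Tr(D\,\cdot)$ converges, because the
part $\abs{D}>K$ of the spectrum contributes at most $C/K$. Hence the
energies converge.

If $N_0 = N$, this fact gives $\E(\gamma^0) = e$, and the theorem
follows from \eqref{eq:least} and \eqref{eq:mu}. So we assume that
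$N_0<N$, and we seek a contradiction by concentration compactness
\cite{Li84}. By \eqref{eq:mu} we have $\mu<1$, and so $\Tr\gamma_n = N$
for large $n$.

\emph{The missing mass does not vanish.} By Lemmas
\ref{lem:infinity}(1) and \ref{lem:PS} and by \eqref{H2}, for large $L$
\[
N-N_0\le\lim_n\int\eta_L^2\rho_n\le
C\Bigl(L^{-2}+\liminf_n\int_{\abs{x}>L}\rho_n^{5/3}\Bigr).
\]
On a unit cube $\Omega$ we have $\int_\Omega\rho_n^{5/3}\le
C(\int_\Omega\rho_n)^{2/3}\norm{\sqrt{\rho_n}}_{H^1(\Omega)}^2$. Summing
over a tiling and using \eqref{eq:bounded}, we find $c>0$ and points
$y_n$ with $\abs{y_n}\to\infty$ such that
$\int_{B(y_n,1)}\rho_n\ge c$.

We apply Lemma \ref{lem:limit} after a translation by $-y_n$, and
identify the potentials as above. This gives a state $\gamma^1$, with
density $\rho^1$ and trace $N_1>0$, which fills
$D+U_{\rho^1}-v_{\rho^1}$ up to $\mu$.

\emph{Splitting of the energy.} Choose $L_n\to\infty$ so slowly that
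$4L_n<\abs{y_n}$ and
\[
\int_{\abs{x}<2L_n}\bigl(\abs{\rho_n-\rho^0}
+\abs{\rho_n(\cdot+y_n)-\rho^1}\bigr)\to0 .
\]
Let $\zeta_n = \eta_{L_n}\eta_{L_n}(\cdot-y_n)$, so that
$\chi_{L_n}^2+\chi_{L_n}^2(\cdot-y_n)+\zeta_n^2 = 1$. By
\eqref{eq:bounded},
\begin{equation}
\label{eq:densities}
\rho_n = \rho^0+\rho^1(\cdot-y_n)+\zeta_n^2\rho_n+o(1)
\qquad\text{in }L^q,\ 1\le q<3 .
\end{equation}
In particular $\int\zeta_n^2\rho_n\to N-N_0-N_1$.

By \eqref{eq:IMS}, $\Tr(D\gamma_n)$ is exactly the sum of the
contributions of the three localized states. The fact recalled above
applies to the first of them and, after translation, to the second. In
\eqref{eq:densities} the three terms are asymptotically supported in
regions whose mutual distances tend to infinity. So their Coulomb
interactions tend to zero, $\int V\rho_n\to\int V\rho^0$, and by
\eqref{H2} the integral of $F$ splits. We conclude that
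\begin{equation}
\label{eq:energies}
\E^\infty(\zeta_n\gamma_n\zeta_n)\to e-\E(\gamma^0)-\E^\infty(\gamma^1).
\end{equation}

\emph{A better trial state.} Fix a large $R$ and let $\gamma_R$ be as
in Lemma \ref{lem:binding}, with density $\rho_R$. We set
\[
\gamma_n' = t_n(\gamma_R+\zeta_n\gamma_n\zeta_n),
\]
where $t_n\le1$, $t_n\to1$, is chosen so that $\Tr\gamma_n'\le N$. This
is possible because $\Tr\gamma_R\le N_0+N_1$. For large $n$ the three
parts of $\gamma_n'$ act on disjoint regions, so $\gamma_n'$ is a
state. Its density $\rho_n'$ satisfies
\[
\int(\rho_n')^{3/2}\le\int(\rho^0)^{3/2}+\int(\rho^1)^{3/2}
+\int(\zeta_n^2\rho_n)^{3/2}\le\int\rho_n^{3/2}+o(1).
\]
By Lemma \ref{lem:apriori}, $\theta(\rho_n')\le0.58$ for large $n$. By
\eqref{eq:energies},
\begin{equation}
\label{eq:newenergy}
\E(\gamma_n')\to e+\E(\gamma_R)-\E(\gamma^0)-\E^\infty(\gamma^1).
\end{equation}

We decompose $\gamma_n'$ by means of the orbitals of $\gamma_R$ and of
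those of $\gamma_n$ multiplied by $\zeta_n$, all with their original
energies, which lie in $[\lambda_*,1]$. On the support of $\rho_R$ the
potential generated by $\zeta_n^2\rho_n$ tends to zero uniformly. Hence
the contribution of the first group to $r(\gamma_n')$ tends to
$r(\gamma_R)$. The contribution of the second group is at most
\[
CL_n^{-2}+C\int_{\Omega_n}\rho_n\Bigl((U_{\rho_n'}-U_{\rho_n})^2
+(v_{\rho_n'}-v_{\rho_n})^2+(v_{\rho_n}-v_n)^2\Bigr),
\qquad\Omega_n = \supp\zeta_n .
\]
The third term in the integral tends to zero by Lemma \ref{lem:PS}. For
the first, \eqref{eq:densities} gives
\[
U_{\rho_n'}-U_{\rho_n} = U_{\rho_R}-U_{\rho^0}-U_{\rho^1}(\cdot-y_n)+o(1)
\quad\text{in }L^6,
\]
and this tends to zero in $L^6(\Omega_n)$. For the second,
$\rho_n'-\rho_n\to0$ in $L^1(\Omega_n)$, and both densities are bounded
in $L^1\cap L^3$. Since $F'$ is continuous,
$\one_{\Omega_n}(v_{\rho_n'}-v_{\rho_n})$ tends to zero in measure.
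Being bounded in $L^3\cap L^9$, it tends to zero in $L^{7/2}$. By
H\"older's inequality and \eqref{eq:bounded}, it follows that
$r(\gamma_n')\to r(\gamma_R)$.

We now apply \eqref{eq:trial} to $\gamma_n'$ and let $n\to\infty$. By
\eqref{eq:newenergy} and Lemma \ref{lem:binding},
\[
e\le e-\frac{\alpha(Z-N_0)N_1}{6R}+O(R^{-2}).
\]
Since $N_0<N\le Z$ and $N_1>0$, this is false for large $R$. Therefore
$N_0 = N$, and the theorem is proved.
\end{proof}

\end{document}
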